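\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Universality of Cubical Meshes and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Deciding whether a topological hexahedral mesh of a cube can be realized by convex flat-faced cells is complete for the existential theory of the reals. So is deciding whether a cubical sphere bounds a convex $d$-polytope, for each $d\ge4$. Some hexahedral meshes, and some cubical polytopes in each of these dimensions, are realizable but not with rational coordinates.

\medskip
{\bf Keywords:} hexahedral meshing, cubical polytopes, realization spaces, non-rational polytopes, existential theory of the reals.
\end{abstract}

\section{Introduction}

A hexahedral mesh has a combinatorial structure and a geometry. The existence of the first is well understood: Thurston~\cite{Thu}, Mitchell~\cite{Mit}, Eppstein~\cite{Epp}, and Erickson~\cite{Eri} determined which quadrilateral surfaces bound topological hex meshes. Bern, Eppstein, and Erickson~\cite{BEE} raised the question of when such a mesh can be realized by convex cells with flat faces. By examining which flips preserve flatness, they found families of meshes that cannot. Their flips come from the theory of cubical polytopes, which has the parallel question of when a cubical sphere bounds a convex polytope.

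We show that both questions are as hard as solving arbitrary systems of polynomial equations. From such a system, in a standard normal form, we build a topological hex mesh of the cube, and a cubical $(d-1)$-sphere for each $d\ge4$. Each is realizable over a subfield of $\R$ exactly when the system has a solution in that field (Theorem~\ref{main}). Hence both problems are $\exists\R$-complete, every real algebraic number is needed to realize some mesh and some cubical 4-polytope, and realization spaces can have arbitrarily many components. The bound on $d$ is sharp, since all 3-polytopes have rational realizations.

Results of this kind go back to Mn\"ev~\cite{Mne} and Shor~\cite{Sho}. Richter-Gebert~\cite{RG} proved universality for general 4-polytopes and their diagrams, using polygonal faces with many sides. Adiprasito and Padrol~\cite{AP} proved it for simplicial neighborly polytopes of unbounded dimension, and Abrahamsen, Kleist, and Miltzow~\cite{AKM} proved hardness of embedding simplicial complexes. On the cubical side, the realization space of a single cube is contractible~\cite{AKN}, and Schwartz and Ziegler~\cite{SZ} showed that the dual surfaces of cubical 4-polytopes can have any topology. To our knowledge no non-rational cubical polytope was known in any dimension; see~\cite{Zie08} for background on rationality.

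The difficulty is that two quadrilaterals of a mesh never share three vertices. Each flatness constraint therefore uses its plane only once, whereas ruler constructions need to reuse lines and planes. We get around this with five of the six cells on one side of a flip from~\cite{BEE}. These cells force a path of four vertices to be coplanar, although no face spans the path. Overlapping copies force large plane polygons, and we do arithmetic with their chords. We then put the resulting complex in convex position and fill in the rest with hexahedra, adapting the Hexhoop constructions of Yamakawa and Shimada~\cite{YS} and of Schwartz and Ziegler~\cite{SZ}.

\section{Definitions}

A {\it cuboid\/} is a convex polytope combinatorially equivalent to a cube. Cuboids of dimensions two and three are {\it quads\/} and {\it hexes}. A polytope is {\it cubical\/} if its facets are cuboids.

A {\it cubical complex\/} is a regular cell complex whose cells are combinatorial cubes, any two meeting in a common face or not at all. A {\it realization\/} places its vertices in a Euclidean space so that every cell becomes a cuboid with the same faces, and cells intersect exactly as in the complex. It is {\it over\/} a field $K\subseteq\R$ if its coordinates lie in $K$. A {\it topological hex mesh of the cube\/} is a cubical 3-ball bounded by six quads. We require its realizations to have the unit cube in $\R^3$ as their boundary.

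A {\it lifting\/} of a subdivision of a convex polytope is a convex function whose maximal domains of linearity are the maximal cells. A subdivision with a lifting is {\it regular}. Schlegel diagrams are regular, and projective maps preserve regularity (multiply the lifting by the positive denominator of the map). We use the standard {\it patching lemma\/}~\cite{SZ}: if $g$ lifts a subdivision, and a continuous function $h$ restricts on each cell to a lifting of a subdivision of that cell, then $Ng+h$ lifts the combined refinement for all large $N$.

We often represent points by homogeneous vectors, up to positive multiples. Each facet of a polytope then has a linear functional that vanishes on the facet and is positive on the rest of the polytope. A vector is {\it beyond\/} the facet if this functional is negative on it, and {\it beneath\/} if it is positive~\cite{Zie95}.

A {\it Shor system\/} has real variables subject to $1=x_1<x_2<\dots<x_n$ and to a list of equations of the forms $x_i+x_j=x_k$ and $x_ix_j=x_k$. We use the following theorem of Shor~\cite{Sho}; see also~\cite{RG}. Solvability of Shor systems is $\exists\R$-complete, that is, polynomial-time equivalent to the existential theory of the reals. Moreover, every set defined by equations and strict inequalities between integer polynomials is homotopy equivalent to the solution set of a Shor system.

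\section{Clamps}

Let $Q$ be a quad with vertices $a,r,c,s$, and $E$ a quad with vertices $1,2,3,4$, both in cyclic order. Write $a_i,r_i,c_i,s_i$ for the vertices of the 4-cube $Q\times E$. A {\it clamp\/} is the complex formed by five of its facets:
\begin{itemize}
\item the three {\it ring hexes\/} $Q\times12$, $Q\times23$, and $Q\times34$;
\item the two {\it core hexes\/} $rc\times E$ and $cs\times E$.
\end{itemize}
The path $a_1a_2a_3a_4$ is its {\it spine}. The edge $a_4a_1$ is not part of the clamp. We write $\bar r,\bar c,\bar s$ for the quads $r\times E$, $c\times E$, $s\times E$.

Adding the fourth ring hex gives the $(0,2)$ mesh of~\cite{BEE}, where the corresponding flatness property is observed. We need that property without the fourth hex, in any dimension, and with signs.

\begin{lemma}\label{clamp}
In any realization of a clamp the spine is coplanar. Either its four vertices are collinear, or it turns strictly and in the same direction at $a_2$ and at $a_3$.
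\end{lemma}

\begin{proof}
The vertices of a quad have a unique affine dependence, and its coefficients are all nonzero. So two affine functions that agree at three vertices of a quad agree at the fourth. We call this {\it propagation}.

On each ring hex choose an affine function that vanishes on the face $a_ia_{i+1}s_{i+1}s_i$ and is positive at the other vertices. On the quad shared by two consecutive ring hexes, the two functions vanish on the same edge and so are proportional. After rescaling they define one function $f$ on the sixteen vertices. It is zero at every $a_i$ and $s_i$ and positive at every $r_i$.

Take the affine function on the core hex $cs\times E$ that vanishes on $\bar s$ and equals $f$ at $c_1$. By propagation through three faces of ring hexes, it equals $f$ at every $c_i$. Thus $f$ is affine on $\bar c$. The same argument in the other core hex shows that $f$ is affine on $\bar r$.

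Suppose $a_1$ is not in the plane of $\bar r$. The quads $a_ia_{i+1}r_{i+1}r_i$ put the whole spine in the 3-space spanned by $\bar r$ and $a_1$. Let $g$ be the affine function on this space that equals $f$ on $\bar r$ and at $a_1$. By propagation $g$ vanishes on the spine. Since $g$ is not zero, the spine is coplanar.

For the signs, pass to homogeneous vectors. Let $h$ be a functional that vanishes on $\bar r$ and is positive at $a_1$. The quads give relations
\[
\lambda r_{i+1}-\lambda' r_i=\mu a_{i+1}-\mu' a_i
\]
with positive coefficients, so $h$ is positive on the whole spine. Scale the vectors so that $g(r_i)=h(a_i)=1$. Applying $g$ and $h$ shows that $\lambda=\lambda'$ and $\mu=\mu'$. Thus $a_{i+1}-a_i$ is a positive multiple of $r_{i+1}-r_i$, and the spine turns as the convex quad $\bar r$ does.

By symmetry the same conclusion holds if $a_1$ is not in the plane of $\bar s$. Finally, if $a_1$ lies in both planes, so does the whole spine. These planes then contain two different faces of the first ring hex, so they meet in a line, and the spine is collinear.
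\end{proof}

\begin{lemma}\label{cycle}
Suppose a realized complex contains a cycle of edges in which every path of three edges is the spine of a clamp. Then the cycle bounds a strictly convex plane polygon.
\end{lemma}

\begin{proof}
Consecutive spines share three vertices. If one spine were collinear, Lemma~\ref{clamp} would put the next on the same line, and then the whole cycle. This is impossible for an embedded cycle. So consecutive spines share three noncollinear points, and they all lie in one plane. The cycle is then a simple polygon that turns the same way at every vertex.
\end{proof}

\section{Arithmetic}

Fix a Shor system $S$ with $n$ variables. We use the classical constructions of von Staudt, with the following lines:
\[
V_i\colon x=x_i,\qquad H_i\colon y=x_i,\qquad
D_i\colon x+y=x_i,\qquad O_i\colon y=x_ix
\]
for $1\le i\le n$, the axes $V_0\colon x=0$ and $H_0\colon y=0$, and the line at infinity $W$. For a solution of $S$, each of the following {\it listed triples\/} is concurrent:
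\begin{itemize}
\item $(W,V_0,V_i)$, $(W,H_0,H_i)$, and $(V_0,H_0,O_i)$ for $i\ge1$, and $(W,D_1,D_i)$ for $i\ge2$;
\item $(V_i,H_0,D_i)$, $(V_0,H_i,D_i)$, and $(V_1,H_i,O_i)$ for $i\ge1$;
\item $(V_i,H_j,D_k)$ for each equation $x_i+x_j=x_k$;
\item $(V_i,O_j,H_k)$ for each equation $x_ix_j=x_k$.
\end{itemize}

We now treat the lines as labels and define a cubical complex $X$ from $S$ alone. Order the labels as
\begin{equation}\label{order}
O_2,\dots,O_n,\ V_0,\dots,V_n,\ D_1,\dots,D_n,\ H_0,\dots,H_n,\ O_1,\ W.
\end{equation}

Form a cycle $\Gamma$ from two paths joining vertices $t$ and $t'$. The {\it upper path\/} has a vertex $\ell^+$ for each label $\ell$, in the order~(\ref{order}). The {\it lower path\/} has a vertex $\ell^-$ for each label, in the same order except that $O_1$ and $W$ are exchanged. On both paths insert one extra vertex between consecutive labeled vertices. On the lower path also insert one next to $t$ and one next to $t'$. We call the pair $\ell^+\ell^-$ the {\it chord\/} of $\ell$; it is not an edge. The chords of $O_1$ and $W$ are the only two whose ends alternate around $\Gamma$.

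For each listed triple add three {\it ridges}. A ridge consists of a new edge $m^+m^-$, together with edges $\ell^+m^+$ and $\ell^-m^-$ for each of the three labels $\ell$ in the triple. The {\it spines\/} of the resulting graph are all three-edge paths in $\Gamma$, and the three paths $\ell^+m^+m^-\ell^-$ of each ridge. Attach a clamp, with twelve new vertices, along every spine. The result is $X$.

The graph of $X$ is bipartite. Color the vertices $\ell^+$ and $m^-$ black, color $\ell^-$, $m^+$, $t$, and $t'$ white, and extend along $\Gamma$ and over each clamp.

\begin{lemma}\label{recover}
Every realization of $X$, in any dimension, determines a solution of $S$. The solution depends continuously on the realization and lies in the field generated by its coordinates.
\end{lemma}

\begin{proof}
By Lemma~\ref{cycle}, $\Gamma$ is a strictly convex polygon in a plane $\Pi$. Its chords span distinct lines, which we name by their labels.

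Consider a listed triple. The three vertices $m^+$ of its ridges and the three vertices $\ell^+$ span a copy of $K_{3,3}$ among the edges of $X$. Therefore some $m^+$ is not in $\Pi$. For this ridge, Lemma~\ref{clamp} shows that the line $m^+m^-$ is coplanar with each of the three chords. It meets $\Pi$ in a single projective point, which must lie on all three lines. So every listed triple is concurrent.

Suppose $V_0$ and $H_0$ met on $W$. Their common point would lie on $O_1$ and on $V_1$. Since $O_1$ and $W$ cross inside the polygon, so would $V_0$ and $V_1$, whose chords are disjoint. This is a contradiction.

We may therefore choose projective coordinates in $\Pi$ with $W$ at infinity, with $V_0$ and $H_0$ as the axes, and with $V_1$ and $H_1$ as the lines $x=1$ and $y=1$. Each $V_i$ is a vertical line $x=\xi_i$. The listed triples force in turn that $D_i$ is $x+y=\xi_i$, that $H_i$ is $y=\xi_i$, and that $O_i$ is $y=\xi_ix$. The last two kinds of triple then say that the $\xi_i$ satisfy the equations of $S$.

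The lines $V_0,V_1,\dots,V_n,W$ belong to one pencil and cross the segment $tt'$ in this order. Hence $1=\xi_1<\dots<\xi_n$. Finally, $\xi_i$ is a cross-ratio of the points where $V_0,V_1,V_i,W$ meet $tt'$, which gives the last assertion.
\end{proof}

\section{Convexity}\label{convexity}

In this section we are given a solution of $S$ in a field $K$, and we place $X$ on the boundary of a convex 4-polytope. The combinatorial type of the polytope must not depend on the solution. Here and in the next section, every step consists of rational operations and choices from nonempty open sets, so all coordinates can be kept in $K$.

\begin{lemma}\label{polygon}
The cycle $\Gamma$ can be drawn as a strictly convex polygon with each chord on the line of its label, in some affine chart, so that the following holds. If $p$ is the common point of a listed triple, then the lines $pt$ and $pt'$ meet the polygon only at $t$ and $t'$.
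\end{lemma}

\begin{proof}
Let $L$ be the line $x-y=N$, with $N>2x_n$. It contains none of the points $p$. For $i\ge2$ it meets $O_i$ at $y=-Nx_i/(x_i-1)$. It meets $V_0$, $V_i$, $D_i$, $H_0$, and $H_i$ at $y=-N$, $x_i-N$, $(x_i-N)/2$, $0$, and $x_i$, respectively. It meets $O_1$ and $W$ at its point at infinity. These crossings occur in the order~(\ref{order}), with the last two coinciding.

Choose a projective segment $tt'$ of $L$ that has all the crossings in its interior, and an affine chart containing this segment. Take a thin ellipse with major axis $tt'$. Put the vertices $\ell^\pm$ where the lines cross the ellipse. The lines $O_1$ and $W$ cross its two arcs in opposite orders, and we name the arcs accordingly. Put the extra vertices on the ellipse too, keeping them away from $t$ and $t'$.

As the ellipse becomes thinner, all vertices other than $t$ and $t'$ approach interior points of the segment $tt'$. The condition on $pt$ and $pt'$ therefore holds eventually. It survives a small motion of the labeled vertices along their lines, and of the extra vertices, to points over $K$.
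\end{proof}

We use two elementary facts. First, let $a$ and $b$ be vertices of a convex polygon. Choose functionals $\phi_a$ and $\phi_b$ that are nonnegative on the polygon and vanish on it only at $a$ and only at $b$, respectively. Let $\sigma$ span their common kernel. Then the functionals supporting the polygon along one arc between $a$ and $b$ are negative on $\sigma$, and those for the other arc are positive. Indeed, the span of $\phi_a$ and $\phi_b$ cuts the boundary of the dual cone into these two families. We say that $\sigma$ {\it sees\/} the first arc.

Second, let $u$ be a vertex of a simplicial 4-polytope. Let $\sigma$ be beyond some facets at $u$ and beneath all the other facets at $u$, of which there is at least one. To {\it split $u$ along $\sigma$\/} is to add the vertex $u'=u+\varepsilon\sigma$ for small $\varepsilon>0$. In the facets of the first kind, $u'$ replaces $u$. The only other new facets surround the edge $uu'$, whose link is the cycle that separates the two kinds in the link of $u$.

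\begin{lemma}\label{simplicial}
There is a simplicial 4-polytope whose graph contains $\Gamma$ and the ridges, with the following properties. Every spine $a_1a_2a_3a_4$ is coplanar, and has an associated edge whose link is a pentagon $a_1a_2a_3a_4z$. No facet contains two of the associated edges. The combinatorial type can be computed from $S$ in polynomial time.
\end{lemma}

\begin{proof}
Place the polygon of Lemma~\ref{polygon} and a second convex polygon $G$ in complementary planes of $\R^4$, both with the origin in their interior. The facets of their convex hull are the joins of an edge of $\Gamma$ with an edge of $G$. Give $G$ disjoint blocks of consecutive vertices: two vertices for each spine in $\Gamma$, and four for each ridge.

For a spine $a_1a_2a_3a_4$ in $\Gamma$, with block $v,w$, the link of $vw$ is $\Gamma$. Let $\sigma$ see the arc of $\Gamma$ complementary to the spine. The point $z=v+w+\varepsilon\sigma$ is beyond exactly those facets at $vw$ that come from this arc. Adding $z$ gives $vw$ the required link.

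For a ridge, call the block $b,m^-,u_0,z$. Let $p$ be the common point of the triple, with the sign that makes it see the upper path. Split $m^-$ along $p$, and call the new vertex $m^+$. The three paths $\ell^+m^+m^-\ell^-$ now consist of edges. They are coplanar, because $p$ lies on the line $m^+m^-$ and on each chord's line.

The link of $u_0$ now consists of the triangles joining $z$ to the edges of $\Gamma$, those joining $m^+$ to the upper edges, those joining $m^-$ to the lower edges, and the two triangles $m^+m^-t$ and $m^+m^-t'$. Restrict the functionals of the corresponding facets to the plane of $\Gamma$. The restrictions are nonzero, because the origin is interior. They are the supporting functionals of the edges of $\Gamma$ and of the lines $pt$ and $pt'$.

The three chords of the triple do not cross. Name them $\ell_1,\ell_2,\ell_3$ in order from $t$ to $t'$, and let $\sigma_j$ see the arc between $\ell_j^+$ and $\ell_j^-$ that contains $t'$. For $j=1,2,3$ in turn, split $u_{j-1}$ along $\sigma_j$ to obtain $u_j$. We claim that the link of $u_{j-1}u_j$ is
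\[
\ell_j^+\,m^+\,m^-\,\ell_j^-\,z,
\]
and that later splits do not change it.

For $j=1$ this follows from the list of functionals above. The facets that $u_j$ takes over keep their restricted functionals, so the next split treats them in the same way. The remaining facets at $u_j$ are the five around $u_{j-1}u_j$. Their restricted functionals vanish on $\sigma_j$, so they are combinations of $\phi_{\ell_j^+}$ and $\phi_{\ell_j^-}$. Evaluating at $\ell_j^+$ and $\ell_j^-$ shows that the coefficients are nonnegative. Both $\phi_{\ell_j^+}$ and $\phi_{\ell_j^-}$ are positive on $\sigma_{j+1}$, so $\sigma_{j+1}$ is beneath these five facets. This proves the claim.

The links just described show that no facet contains two associated edges. Every beyond or beneath relation that we used was determined by the order of the vertices on $\Gamma$.
\end{proof}

It remains to insert the clamps. The boundary of a clamp has twelve quads, which we divide into three groups of four. The {\it $r$-cap\/} consists of $\bar r$ and the quads $a_ia_{i+1}r_{i+1}r_i$. The {\it $s$-cap\/} is defined in the same way. The {\it back\/} consists of $Q\times1$, $Q\times4$, $rc\times41$, and $cs\times41$.

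\begin{lemma}\label{insert}
Suppose an edge $vw$ of a 4-polytope is surrounded by five tetrahedra, with link $a_1a_2a_3a_4z$, and that the $a_i$ are coplanar. By adding twelve vertices we can replace these five facets, and no others, with:
\begin{enumerate}
\item the hexes of a clamp with spine $a_1a_2a_3a_4$;
\item the pyramids from $v$ over its $r$-cap, from $w$ over its $s$-cap, and from $z$ over its back;
\item the tetrahedra joining $vz$ to the edges of the path $a_1r_1r_4a_4$, and $wz$ to the edges of the path $a_1s_1s_4a_4$.
\end{enumerate}
The core hexes are projectively equivalent to the unit cube.
\end{lemma}

\begin{proof}
The $a_i$ form a convex quad in the given order. Choose homogeneous coordinates $(\tau,x,y,\alpha,\beta)$ in which $v$ and $w$ are the last two basis vectors and $a_i=(1,e_i,0,0)$, where
\[
e_1=(-1,1),\quad e_2=(1,1),\quad e_3=(1,-1),\quad e_4=(-1,-1).
\]
Three of the facets at $vw$ give $y\le\tau$, $x\le\tau$, and $-y\le\tau$. Hence $\tau>0$ at every vertex other than $v$ and $w$. The map $(x/\tau,y/\tau)$ sends the link to a convex pentagon and sends all remaining vertices into its interior. The image of $z$ is $(-1/k,y_0)$ for some $0<k<1$ and $|y_0|<1$. Write the sides of the pentagon as $\nu\cdot(x,y)\le1$.

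Replace the basis vectors $v$ and $w$ by large multiples of themselves, and work in the chart $\tau+\alpha+\beta=1$ with coordinates $(\alpha,\beta;x,y)$. Then $v=(1,0;0,0)$, $w=(0,1;0,0)$, and $a_i=(0,0;e_i)$. All other vertices are as close as we like to their images in the pentagon, which lies in the plane $\alpha=\beta=0$.

Let $E$ be the square with vertices $e_i$. Let $Q$ have vertices
\[
a=(0,0),\quad r=(2,1),\quad c=(2,2),\quad s=(1,2),
\]
and add the twelve new vertices of $Q\times E$. For an old facet that does not contain $vw$, the coefficients of $\alpha$ and $\beta$ in the homogeneous functional are nonnegative and not both zero. They grow with the multiples chosen above, while the other coefficients stay fixed. So the new vertices are beneath all such facets.

Suppose first that $z$ is exactly at its limit position. Substituting the vertices shows that each of the following inequalities is valid, and is tight exactly on the cells indicated, one cell for each choice of $\nu$.
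\[
\begin{array}{l@{\qquad}l}
\nu\cdot(x,y)\le1 & \text{ring hexes; pyramids from $z$ over $Q\times1$, $Q\times4$}\\
\nu\cdot(x,y)\le1-\alpha+2\beta & \text{pyramids from $v$ over $a_ia_{i+1}r_{i+1}r_i$; $vza_1r_1$, $vza_4r_4$}\\
\alpha\le2 & \text{core hex $rc\times E$}\\
\alpha\le1+\beta & \text{pyramid from $v$ over $\bar r$}\\
-kx\le1-(1-k)\alpha/2 & \text{pyramid from $z$ over $rc\times41$}\\
-kx\le1-\alpha+(1+k)\beta & vzr_1r_4
\end{array}
\]
Exchanging $\alpha$ with $\beta$ gives the remaining cells. Every inequality is strict in the interior of the pentagon.

Each cell containing $z$ is a pyramid with apex $z$, so it remains a facet when $z$ moves slightly. Thus all the cells in the statement are facets of the new polytope. Together with the retained facets they cover each of their 2-faces twice, so there are no other facets. Finally, each core hex is the product of a segment and a square in our chart.
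\end{proof}

Apply Lemma~\ref{insert} at every associated edge of Lemma~\ref{simplicial}, and call the result $P$. Its boundary contains $X$, and its combinatorial type depends only on $S$. Its facets outside $X$ are tetrahedra and pyramids over quads of $X$, and its 2-faces outside $X$ are triangles. Any two facets outside $X$ are joined by a path of such facets that passes only through triangles. This holds because, in Lemma~\ref{insert}, the new pyramids and tetrahedra are connected in this way and cover the boundary of the replaced region.

\section{Completion}\label{completion}

We now turn the other cells into hexes without changing $X$. We may choose the mesh on the outer boundary freely. So we mesh the cells one at a time, letting each cell dictate the mesh on one of its facets. We begin with the triangles whose meshes are chosen in advance.

\begin{lemma}\label{triangle}
Suppose one or all three sides of a triangle are split at their midpoints. Let $h$ be $0$ at the corners, $-1$ at these midpoints, and linear on the boundary edges. Then the triangle has a quad mesh with this boundary and with a lifting that extends $h$. The combinatorial type of the mesh depends only on which sides are split.
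\end{lemma}

\begin{proof}
Put the origin at the centroid. Let $\gamma$ be the gauge function of the triangle, and extend $h$ to be positively homogeneous. If one side is split, let $\psi=0$. Otherwise let $\psi$ be the gauge function of the triangle of midpoints. For large $N$, the function
\[
\max(N\gamma+h,\ 1+\psi)-N
\]
is convex and equals $h$ on the boundary. Its domains of linearity are a ring of quads, one for each boundary edge, surrounding one quad in the first case and three in the second.
\end{proof}

The next lemma is a one-sided form of the regular Hexhoop of~\cite{SZ}.

\begin{lemma}\label{free}
Let $B$ be a facet of a 3-polytope $T$, and let $R$ be the union of the other facets. Suppose $R$ is meshed with $q$ quads, with $b$ edges along $\partial B$. Suppose also that a continuous function $h$ on $R$ restricts to a lifting on each facet. Then the mesh extends to a mesh of $T$ with $4q+3b$ hexes, which has $q+2b$ quads on $B$ and has a lifting that extends $h$. Its combinatorial type depends only on that of the mesh of $R$.
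\end{lemma}

\begin{proof}
Send a point just beyond $B$ to infinity in the vertical direction. Then
\[
T=\{(x,z): x\in B,\ 0\le z\le u(x)\},
\]
where $u$ is concave and vanishes on $\partial B$. Put the origin inside $B$, let $\gamma$ be the gauge function of $B$, and choose $o=(0,z_0)$ inside $T$. Let $R'$ be the image of $R$ under scaling by $1/2$ about $o$. It is the graph of a concave function $u'$ on $B/2$. Divide $T$ into three kinds of convex {\it coarse cells}.
\begin{itemize}
\item A {\it frustum\/} lies between each facet of $R$ and its image in $R'$. Its points are $o+\omega(y-o)$, with $y$ in the facet and $1/2\le\omega\le1$.
\item A vertical {\it column\/} lies between each facet of $R'$ and $B$.
\item A {\it hoop cell\/} lies along each side of $B$. Its points are $(\gamma y,z)$, with $y$ on that side and $(\gamma,z)$ in the triangle $\Delta$ with vertices $(1,0)$, $(1/2,z_0/2)$, $(1/2,0)$.
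\end{itemize}
Let $\pi_1,\pi_2,\pi_3$ be the barycentric coordinates of $\Delta$, in this order. For a point of a column, let $y$ be the point of $R$ whose image in $R'$ is directly above it. For small $\kappa>0$, define three functions:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
&\text{frustum}&\text{column}&\text{hoop cell}\\[2pt]
g_1&\omega-1&-\frac12+\kappa(z-u'(x))&(1+\kappa z_0)(\gamma-1)+\kappa z\\[2pt]
g_2&\max(4\omega-4,-1)&\max(-4z/z_0,-1)&\max(\pi_1,\pi_2,\pi_3)-\pi_2-1\\[2pt]
g_3&\omega h(y)&h(y)/2&\gamma h(y)
\end{array}
\]
All three are continuous on $T$. On $R$ we have $g_1=g_2=0$ and $g_3=h$.

The function $g_1$ lifts the coarse subdivision. Between cells of the same kind, this follows from the convexity of $\omega$, $-u'$, and $\gamma$. On passing upward into a frustum from a column or a hoop cell, the vertical slope jumps from $\kappa$ to a positive value independent of $\kappa$. On passing from a column to a hoop cell, the outward slope jumps from $O(\kappa)$ to a value bounded away from zero.

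Both $g_2$ and $g_3$ are convex on each coarse cell. The function $g_2$ cuts each frustum and each column into two layers, and cuts $\Delta$ into three quads. The function $g_3$ cuts each coarse cell according to the mesh of $R$ or of $\partial B$. The cells of the common refinement are hexes, in the stated number. By the patching lemma, $Ng_1+g_2+g_3$ is the required lifting for large $N$.
\end{proof}

\begin{lemma}\label{complete}
The complex $X$ is a subcomplex of a regular hex mesh of a tetrahedron, in which each hex of $X$ is a projective image of the corresponding facet of $P$. The combinatorial type of this mesh can be computed from $S$ in polynomial time.
\end{lemma}

\begin{proof}
Take the Schlegel diagram of $P$ in a tetrahedral facet. Choose a spanning tree on the facets outside $X$, rooted at this facet, whose tree edges pass through triangles. Each non-root facet outside $X$ then has a {\it free\/} triangle, the one leading to its parent.

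Extend the 2-coloring of $X$ arbitrarily to all vertices of $P$, and split each monochromatic edge at its midpoint. No edge of $X$ is split, and every triangle has one or three split sides. Set $h=0$ on $X$ and at all vertices of $P$, and $h=-1$ at the midpoints.

Mesh the triangles that are not free by Lemma~\ref{triangle}. Then apply Lemma~\ref{free} to the cells outside $X$, from the leaves of the tree toward the root, with $B$ the free triangle. When we reach a cell, all of its other facets have been meshed and carry liftings. The cell supplies the mesh and the lifting on its free triangle.

At the end $h$ is continuous and lifts the mesh in each cell of the diagram. By the patching lemma the whole mesh is regular. The number of quads on a free triangle is linear in the size of the subtree behind it, so the total size is at most quadratic in the size of $P$.
\end{proof}

The last step is a version of the lifted prism construction of~\cite{SZ}.

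\begin{lemma}\label{double}
Suppose a convex $k$-polytope has a regular subdivision into cuboids. Then there is a cubical $(k+1)$-polytope whose boundary consists of two disjoint copies of the subdivision, joined by prisms over their boundary cells. Each cell of either copy is a projective image of the original cell.
\end{lemma}

\begin{proof}
Form a pyramid over the given polytope, with apex $o$ and with the origin in its interior. Let $\gamma$ be its gauge function. Extend the lifting $h$ over the boundary of the pyramid, linearly along segments to $o$ and with $h(o)=0$, and then extend it homogeneously. By the patching lemma, $\{\gamma+\varepsilon h\le1\}$ is a convex polytope for small $\varepsilon>0$. Its facets are images of the cuboids, and pyramids with apex $o$ over the boundary cuboids.

Send to infinity a hyperplane that supports this polytope only at $o$, with $o$ going upward. The pyramids become vertical half-infinite prisms. Intersect the result with its reflection in a horizontal hyperplane above all its vertices.
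\end{proof}

\section{Universality}

\begin{theorem}\label{main}
Fix $d\ge4$. From a Shor system $S$ one can compute in polynomial time a topological hex mesh $M$ of the cube and a cubical $(d-1)$-sphere $\Sigma$, such that the following are equivalent for every field $K\subseteq\R$.
\begin{enumerate}
\item $S$ has a solution in $K$.
\item $M$ has a realization over $K$.
\item $\Sigma$ is the boundary complex of a convex polytope with vertices in $K^d$.
\end{enumerate}
Moreover, the space of realizations of $M$ and the space of polytopes with boundary complex $\Sigma$ each map continuously onto the solution set of $S$.
\end{theorem}

\begin{proof}
Suppose first that $S$ has a solution in $K$. Take the regular mesh of Lemma~\ref{complete}, multiply it by $[0,1]^{d-4}$, and apply Lemma~\ref{double}. This gives a cubical $d$-polytope over $K$, and we let $\Sigma$ be its boundary complex.

To obtain $M$, take the polytope for $d=4$, which contains two disjoint copies of $X$. Form its Schlegel diagram in a core hex of one copy. This facet is projectively a cube by Lemma~\ref{insert}, so a projective map turns the diagram into a geometric mesh of the unit cube. It contains the other copy of $X$.

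The combinatorial types of $M$ and $\Sigma$ were produced by rules that refer only to $S$, and these rules give a ball and a sphere even when $S$ has no solution. The operations of Lemma~\ref{simplicial} preserve simplicial spheres. Lemma~\ref{insert} replaces a ball by another with the same boundary, and each new cell meets that boundary in a single simplex. Model the resulting cells as tetrahedra, square pyramids, and cubes, glued by affine maps. Lemmas~\ref{triangle} and~\ref{free} work on one cell at a time, so they subdivide this model into a cubical complex. The remaining steps are products, doubling, and the removal of one facet.

Conversely, a realization of $M$ or of $\Sigma$ over $K$ contains a realization of $X$. Lemma~\ref{recover} turns it into a solution in $K$, and does so continuously. Applied to the realization that we built from a solution, it returns that solution, because all our steps preserve the cross-ratios in the polygon $\Gamma$. So both maps are onto.
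\end{proof}

\begin{corollary}\label{algebraic}
For every real algebraic number $\theta$ there is a realizable hex mesh of the cube, and for each $d\ge4$ a cubical $d$-polytope, such that the coordinates of every realization generate a field containing $\theta$. In particular, non-rational cubical polytopes exist in every dimension $d\ge4$.
\end{corollary}

\begin{proof}
We may assume that $\theta$ is irrational and, after adding an integer, that $\theta>1$. Write its minimal polynomial as $f^+-f^-$, where $f^+$ and $f^-$ have nonnegative integer coefficients. Choose positive integers $j$ and $k$ such that $\theta$ is the only root with $k<j\theta<k+1$.

Compute $f^+(\theta)$, $f^-(\theta)$, $j\theta$, $k$, and $k+1$ from $1$ and $\theta$ by additions and multiplications. Introduce one variable for each distinct value that occurs, order the variables by value, and record each operation as an equation. This Shor system is solvable, and in every solution the variable for $\theta$ equals $\theta$. Now apply Theorem~\ref{main}.
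\end{proof}

For a concrete non-rational example, the system $x_1+x_1=x_3$, $x_2x_2=x_3$ suffices.

\begin{corollary}
It is $\exists\R$-complete, and hence NP-hard, to decide whether a topological hex mesh of the cube has a realization. For each fixed $d\ge4$, the same holds for deciding whether a cubical $(d-1)$-sphere is the boundary complex of a convex polytope. In both cases the realization space can have arbitrarily many connected components.
\end{corollary}

\begin{proof}
Flatness, convexity, and proper intersection of cells can be expressed by polynomially many polynomial conditions on the vertices and on separating hyperplanes. So both problems are in $\exists\R$. The rest follows from Theorem~\ref{main} and Shor's theorem, since a continuous surjection cannot increase the number of components.
\end{proof}

For polytopes the map of Lemma~\ref{recover} is affinely invariant, so the statement about components also holds modulo affine maps. For meshes it means that two realizations of the same mesh need not be connected by any continuous smoothing that keeps the faces flat.

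Our map onto the solution set is weaker than the stable equivalence that Richter-Gebert obtains for general 4-polytopes, because we have not controlled its fibers.

\begin{open}
Is every semialgebraic set homotopy equivalent to the realization space of a cubical 4-polytope?
\end{open}

The proof also depends on exact flatness, which is not required of the trilinear elements used in practice.

\begin{open}
Is it $\exists\R$-complete to decide whether the interior vertices of a topological hex mesh can be placed so that every trilinear element has positive Jacobian?
\end{open}

\section{Conclusions}

The flatness condition behind one hexahedral flip is enough to encode arbitrary arithmetic. Consequently there is no polynomial-time test for realizability of a given hex mesh unless $\mathrm{P}=\exists\R$, and no algorithm restricted to rational coordinates can realize every realizable mesh. The same construction shows that cubical polytopes, unlike simple and simplicial ones, can require irrational coordinates, starting in dimension four.

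\end{document}
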